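\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\newtheorem{ex}[thr]{Example}
\newtheorem{quest}[thr]{Question}
\theoremstyle{remark}
\newtheorem{remr}[thr]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\W{\mathcal{W}}
\def\eps{\varepsilon}
\def\mr{\operatorname{mr}}
\def\td{\operatorname{td}}

\begin{document}

\title{How much does the minimum rank of a pattern depend on the field?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for all integers $3\leq r\leq s$, there is a sign pattern with real minimum rank $r$ and rational minimum rank $s$. We also find the largest minimum rank, over a field $K$ of characteristic zero, of the zero-nonzero pattern of a rank-$r$ matrix over an infinite field $F$. It equals $(r-2)e+2$, where $e$ is the degree of $F$ relative to $K$. This settles the question of whether the rational minimum rank is bounded in terms of the real one.
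\end{abstract}

\maketitle

\section{Introduction}

A \textit{zero-nonzero pattern}, or simply a \textit{pattern}, is a finite matrix with entries in $\{0,*\}$. The pattern of a matrix over a field is obtained by writing $*$ for every nonzero entry. The \textit{sign pattern} of a real matrix is obtained by writing $+$, $-$, or $0$ for every entry, according to its sign. Ranks of matrices with a prescribed pattern are studied in combinatorial matrix theory~\cite{FH} and in communication complexity, where one speaks of the support rank or the nondeterministic rank~\cite{GHRS, dW}.

\begin{defn}
The \textit{minimum rank} $\mr_K(Z)$ of a pattern $Z$ over a field $K$ is the least rank of a matrix over $K$ with pattern $Z$. The minimum rank of a sign pattern over a subfield of $\R$ is defined in the same way.
\end{defn}

It was conjectured in~\cite{AHKLR} that the real and rational minimum ranks of a sign pattern always agree. This was disproved by Berman, Friedland, Hogben, Rothblum, and Shader, and by Kopparty and Bhaskara Rao.

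\begin{thr}\cite{BFHRS, KB}\label{known}
There is a sign pattern $Z$ with $\mr_\R(Z)=3$ and $\mr_\Q(Z)>3$. There is a pattern $Z'$ with $\mr_\C(Z')<\mr_\R(Z')$.
\end{thr}

Such examples come from planar configurations of points and lines that cannot be drawn over the smaller field, see also~\cite{Jing}. Block-diagonal sums of them separate the ranks by a constant factor. It is harder to keep one of the ranks equal to three and make the other large. In a realization of high rank, collinear points only have to lie in a common hyperplane, and the classical incidence theorems no longer apply.

\begin{quest}\label{question}
Is the rational minimum rank of a pattern, or of a sign pattern, bounded by a function of its real minimum rank? More generally, how large can $\mr_K(Z)$ be if $\mr_F(Z)\leq r$?
\end{quest}

Kim and Roush~\cite{KR} identify the minimum rank problem for patterns with the Kapranov rank problem for tropical matrices with entries $0$ and $1$. Shitov~\cite{Sh2} raises the question for the Kapranov rank, refers to~\cite[Section~8]{DSS} and~\cite[Problem~4.1]{Li} for related problems, and notes that nothing is known beyond the pair of ranks $(3,4)$. Patterns are the most restrictive setting for such a separation: a general tropical matrix prescribes the valuations of all entries, while a pattern only says which entries vanish.

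Our answer involves the following invariant of two fields. All rings and ring homomorphisms are unital.

\begin{defn}\label{reldeg}
The \textit{degree of $F$ relative to $K$}, denoted by $\eps(F,K)$, is the least $e$ such that every finitely generated subring of $F$ has a homomorphism to a field extension of $K$ of degree at most $e$. If there is no such $e$, we set $\eps(F,K)=\infty$.
\end{defn}

\begin{ex}\label{exdeg}
If $F=\Q(\theta)$ is a number field, then $\eps(F,\Q)=[F:\Q]$, because every image of $\theta$ is a root of its minimal polynomial. It follows that $\eps(\R,\Q)=\infty$. Similarly, $\eps(\C,\R)=2$. Fields of different characteristics have infinite relative degree.
\end{ex}

We prove the following two theorems.

\begin{thr}\label{main}
Let $F$ be an infinite field, let $K$ be a field of characteristic zero, and let $r\geq3$. Then
$$\sup\left\{\mr_K(Z)\,:\,Z\mbox{ is a pattern with }\mr_F(Z)\leq r\right\}=(r-2)\,\eps(F,K)+2.$$
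\end{thr}

\begin{thr}\label{signs}
Let $r\geq3$ be an integer.

(1) If $F\subset\R$ is a number field of degree $e$, then the largest value of $\mr_\Q(Z)$ over the sign patterns with $\mr_F(Z)\leq r$ is $(r-2)e+2$.

(2) For every $s\geq r$, there is a sign pattern with real minimum rank $r$ and rational minimum rank $s$. The same holds for zero-nonzero patterns.
\end{thr}

For instance, a pattern of complex minimum rank $r\geq3$ has real minimum rank at most $2r-2$, and this bound is attained.

\begin{remr}
If $F$ contains arbitrarily large finite fields, then the unboundedness in Theorem~\ref{main} can also be derived by applying Forster's bound~\cite{For} to finite projective planes. That argument does not distinguish fields of characteristic zero. Our proof uses compactness and gives no explicit bound on the size of the extremal patterns. It does not cover fields $K$ of positive characteristic.
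\end{remr}

Our plan loosely resembles that of Shitov's work on tropical bases~\cite{Sh1}. There, a hypothetical counterexample is first normalized until its pattern is very regular, and the rank is then decided from the linear relations that this regularity imposes. Our upper bound uses two devices that also appear in that paper, rescaling and generic constants. For the lower bound, tropical scaling is not available, and we normalize by means of the Graham--Rothschild theorem~\cite{GR}. We then pass from algebraic to linear dependence by differentiation, as Ingleton~\cite{Ing} did for algebraic matroids. The idea that incidences force a field to appear goes back to von Staudt and, for algebraic dependence, to Evans and Hrushovski~\cite{EH}. Their theorem needs exact dependence relations, which a pattern does not supply, and we do not use it.

Section 2 contains the upper bound and several lemmas of linear algebra. The lower bound is proved in Section 3, and Section 4 deduces Theorems~\ref{main} and~\ref{signs}.

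\smallskip

We fix a positive integer $m$, which plays the role of $r-2$. For $y\in F^m$ and a vector space $E$ over $F$, we define $\ell_y:E^{m+1}\to E$ by
$$\ell_y(u_0,\ldots,u_m)=u_0+y_1u_1+\ldots+y_mu_m.$$
Note that
\begin{equation}\label{kernels}
\ker\ell_y+\ker\ell_{y'}=E^{m+1}\quad\mbox{whenever }y\neq y'.
\end{equation}
For a tuple $x$ and a field $L$, we write $\td(x/L)$ for the transcendence degree of $L(x)$ over $L$. We will twice use the fact that a family of vectors in a space of dimension $n$ has at most $n$ members that are not linear combinations of the other members.

\section{Preliminary results}

We begin with the easy half of Theorem~\ref{main}. We then study a functional equation, and a group that will act on our normalized realizations.

\subsection{The upper bound}

\begin{thr}\label{upper}
Let $F$ and $K$ be infinite fields, and let $\mr_F(Z)\leq r$, where $r\geq3$. Then $\mr_K(Z)\leq(r-2)\,\eps(F,K)+2$.
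\end{thr}

\begin{proof}
1. We may assume that $\eps(F,K)$ is finite and that $Z$ has no zero rows or columns. Then $Z$ is the pattern of a matrix $(f_j(x_i))$, where the $x_i$ are nonzero vectors and the $f_j$ are nonzero linear forms on $F^r$. Choose a linear form $\alpha$ that vanishes at no $x_i$ and is proportional to no $f_j$. Then choose a vector $\beta\in\ker\alpha$ at which no $f_j$ vanishes.

2. Take a basis in which $\alpha$ is the first coordinate and $\beta$ is the second basis vector. Dividing the $i$th row by $\alpha(x_i)$ and the $j$th column by $f_j(\beta)$, we obtain a matrix with pattern $Z$ and entries
\begin{equation}\label{normal}
a_{ij}=f_{j1}+x_{i2}+\sum_{l=3}^r x_{il}f_{jl}.
\end{equation}

3. The elements $x_{il}$, $f_{jl}$ and the inverses of the nonzero $a_{ij}$ generate a subring of $F$. We map it to an extension $K_1$ of $K$ of degree $e\leq\eps(F,K)$. This preserves the pattern, so we may assume that~(\ref{normal}) is a matrix over $K_1$.

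4. Choose a $K$-linear map $\varphi:K_1\to K$ that vanishes at none of the nonzero $a_{ij}$. The matrix $(\varphi(a_{ij}))$ has pattern $Z$. The bilinear form $\varphi(xf)$ on $K_1$ has rank at most $e$, so this matrix is a sum of two matrices of rank at most $1$ and $r-2$ matrices of rank at most $e$.
\end{proof}

\subsection{Functional equations and matrix pencils}

\begin{defn}
An \textit{$(F,L)$-space} is a vector space $M$ over a field $L$ together with a ring homomorphism $F\to\operatorname{End}_L(M)$. A tuple $y\in F^m$ is a \textit{slope} of an $L$-subspace $T\subset M^{m+1}$ if $T$ contains $(\mu,y_1\mu,\ldots,y_m\mu)$ for some $\mu\neq0$.
\end{defn}

The first step of the next proof is a classical argument on functional equations, see Wilson~\cite{Wil}.

\begin{lem}\label{wilson}
Let $E$ be a vector space over $F$, let $P$ be a vector space over $L$, and let $Y\subset F^m$ be finite. For $y\in Y$, let $\psi_y:E^{m+1}\to P$ be a nonconstant function such that $\psi_y(u)$ depends only on $\ell_y(u)$. Assume that the $\psi_y$ span an $L$-space of dimension at most $n$. Then there are at most $n$ subspaces $T_i\subset M_i^{m+1}$, where the $M_i$ are $(F,L)$-spaces and $\dim T_i\leq n$, such that all but at most $n$ elements of $Y$ are slopes of some $T_i$.
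\end{lem}

\begin{proof}
1. Write $\Delta_v\psi(u)=\psi(u+v)-\psi(u)$. Apart from at most $n$ exceptions, which we discard, $\psi_y$ is a linear combination of functions $\psi_{y^1},\ldots,\psi_{y^k}$ with $y^j\neq y$. Take any $v_1,\ldots,v_k\in E^{m+1}$. By~(\ref{kernels}), there are $v_j'\in\ker\ell_{y^j}$ with $\ell_y(v_j')=\ell_y(v_j)$. The operators $\Delta_{v'_j}$ commute, and the $j$th of them kills $\psi_{y^j}$. Hence
$$\Delta_{v_1}\cdots\Delta_{v_k}\psi_y=\Delta_{v'_1}\cdots\Delta_{v'_k}\psi_y=0.$$

2. The \textit{degree} of a nonzero function is the least $\delta$ for which all its $(\delta+1)$-fold differences vanish. By item 1, every remaining $\psi_y$ has finite degree, and this degree is positive. Functions of distinct degrees are linearly independent, so at most $n$ degrees occur. We fix one of them, $\delta$, and construct a space $T$ that serves all $y$ with this degree.

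3. If $\psi$ has degree at most $\delta$, then $\Delta_{v_1}\cdots\Delta_{v_\delta}\psi$ is a constant, which we call $D\psi(v_1,\ldots,v_\delta)$. It is additive in $v_1$ because $\Delta_{v+v'}=\Delta_v+\Delta_{v'}+\Delta_v\Delta_{v'}$.

Let $M$ be the space of all maps $E\times(E^{m+1})^{\delta-1}\to P$ that are additive in the first argument. Scaling of this argument makes $M$ an $(F,L)$-space. For $0\leq i\leq m$, define $\mu_i(\psi)\in M$ by restricting the first argument of $D\psi$ to the $i$th summand of $E^{m+1}$.

4. Let $\psi_y$ have degree $\delta$. Then $D\psi_y$ is nonzero and depends on $v_1$ only through $\ell_y(v_1)$. Therefore $\mu_i(\psi_y)=y_i\,\mu_0(\psi_y)$ for $i\geq1$, and $\mu_0(\psi_y)\neq0$. We take $T$ to be the image of the span of these $\psi_y$ under the linear map $(\mu_0,\ldots,\mu_m)$.
\end{proof}

We next show that a space of small dimension has few slopes. The perturbation argument in item 3 below is the one used by Flanders~\cite{Fl}.

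\begin{lem}\label{pencil}
Let $F$ and $K$ have characteristic zero, and let $e\leq\eps(F,K)$ be a positive integer. There are $\theta_1,\ldots,\theta_h\in F$, $h\geq1$, which are linearly independent over $\Q$ and have the following property.

For $c\in\Z^{m\times h}$, define $y(c)\in F^m$ by $y_i(c)=\sum_j c_{ij}\theta_j$. Let $L$ be a subfield of a field elementarily equivalent to $K$, let $M$ be an $(F,L)$-space, and let $T\subset M^{m+1}$ have dimension at most $me$. Then some nonzero polynomial over $L$ of degree at most $me$ vanishes at every $c$ for which $y(c)$ is a slope of $T$.
\end{lem}

\begin{proof}
1. There is a finite set $\Sigma\subset F$ such that $\Z[\Sigma]$ has no homomorphism to an extension of $K$ of degree less than $e$. Then $\Z[\Sigma]$ cannot act on $K^{e'}$ with $0<e'<e$. Indeed, the commutative $K$-algebra generated by such an action would have a residue field of degree at most $e'$. The ring $\Z[\Sigma]$ is finitely presented, so this is a first-order property of $K$. Hence $\Z[\Sigma]$ cannot act on $L^{e'}$ either.

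2. Let $\theta_1,\ldots,\theta_h$ be a basis of the additive group generated by the monomials in $\Sigma$ of degree less than $e$, including the monomial $1$. We claim that
\begin{equation}\label{growth}
\dim_L\,(L\theta_1\mu+\ldots+L\theta_h\mu)\geq e\quad\mbox{for every nonzero }\mu\in M.
\end{equation}
Let $V_j$ be the $L$-span of the images of $\mu$ under the monomials of degree at most $j$. If the chain $V_0\subset\ldots\subset V_{e-1}$ is strictly increasing, then~(\ref{growth}) holds. Otherwise one of its terms is invariant under $\Sigma$, and item 1 applies to it.

3. For $c\in L^{m\times h}$, we regard $y_i(c)$ as an $L$-linear operator on $M$ and define
$$\lambda_c:T\to M^m,\qquad \lambda_c(\mu_0,\ldots,\mu_m)=\bigl(\mu_i-y_i(c)\mu_0\bigr)_{i=1}^m.$$
Choose $c$ for which $\lambda_c$ has maximal rank, and suppose that its kernel contains a nonzero $\tau=(\mu_0,\ldots,\mu_m)$. Then $\mu_0\neq0$. For any $c'$ and $\xi\in L$, we have $\lambda_{c+\xi c'}(\tau)=-\xi\,(y_i(c')\mu_0)_i$.

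If $(y_i(c')\mu_0)_i$ were outside the image of $\lambda_c$, then $\lambda_{c+\xi c'}$ would have larger rank for all but finitely many $\xi$. So the image contains all these vectors. By~(\ref{growth}), its dimension is at least $me$, and thus $\dim T\geq me+1$, a contradiction.

4. Therefore $\lambda_c$ is injective for some $c$. The maps $\lambda_c$ take values in one finite-dimensional space and depend affinely on $c$. So one of their minors of size $\dim T$ is a nonzero polynomial in $c$ of degree at most $me$. It vanishes whenever $y(c)$ is a slope of $T$.
\end{proof}

\subsection{Words and their symmetries}\label{words}

In this subsection $F$ is countable. The elements of $\Lambda=F^{m+1}$ are called \textit{letters}, and the rational numbers are called \textit{positions}. We fix a map $o:\Q\to\Lambda$ that takes every letter on a dense set of positions.

\begin{defn}
A \textit{word} is a map $w:\Q\to\Lambda$ that differs from $o$ at finitely many positions. The set of words is denoted by $\W$. The \textit{columns} of a tuple of words $(w_1,\ldots,w_j)$ are the tuples $(w_1(i),\ldots,w_j(i))$, $i\in\Q$. Its \textit{shape} is the list of its distinct nonconstant columns, in the order of their first occurrences.
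\end{defn}

We apply $\ell_y$ to a word letter by letter. An increasing bijection $g$ of $\Q$ acts on maps defined on $\Q$ by $(gw)(i)=w(g^{-1}i)$. Let $G$ be the group of those $g$ for which $go$ is a word. It acts on $\W$, preserves shapes, and commutes with every $\ell_y$. The symbols $J,J'$ always denote finite sets of positions. We set
$$G_J=\{g\in G: g(i)=i\mbox{ for all }i\in J\},\qquad G_{J,y}=\{g\in G_J:\ell_y(go)=\ell_y(o)\}.$$
Both are subgroups of $G$, and for $g,g'\in G_J$ we have
\begin{equation}\label{coset}
\ell_y(go)=\ell_y(g'o)\iff g^{-1}g'\in G_{J,y}.
\end{equation}

\begin{lem}\label{group}
(1) If words $w,w'$ agree on $J$, then $gw=w'$ for some $g\in G_J$.

(2) If $y\neq y'$, then $G_J=G_{J,y}\,G_{J,y'}$.

(3) For all $g\in G$ and $J$, there is $J'$ such that $G_{J'}\subset gG_Jg^{-1}$ and $G_{J',y}\subset gG_{J,y}g^{-1}$.
\end{lem}

\begin{proof}
Every word takes every letter on a dense set, so (1) follows from Cantor's back-and-forth argument.

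Let $g\in G_J$. By~(\ref{kernels}), we can write $go=o+u+u'$, where $u,u'$ have finite supports disjoint from $J$, and $\ell_yu=\ell_{y'}u'=0$. By (1), there is $g'\in G_J$ with $g'o=o+u$. Then $g'\in G_{J,y}$, and $g'^{-1}g\in G_{J,y'}$ by~(\ref{coset}). This proves (2).

For (3), let $J'$ consist of $g(J)$ and the positions where $go$ differs from $o$. An element of $G_{J'}$ fixes $go-o$. So it fixes $\ell_y(go)$ whenever it fixes $\ell_y(o)$.
\end{proof}

Assume now that $G$ acts on a field $L$ by automorphisms. A \textit{module} is an $L$-space $M$ with an additive action of $G$ such that $g(\alpha\omega)=g(\alpha)g(\omega)$ for $\alpha\in L$ and $\omega\in M$.

\begin{defn}\label{levels}
We denote by $M_1$ the union of the finite-dimensional subspaces of $M$ that are invariant under some $G_J$. We denote by $M^y$ the union of those invariant under some $G_{J,y}$. We set $M_0=0$ and define $M_k$ by $M_k/M_{k-1}=(M/M_{k-1})_1$. The \textit{level} of a vector is the least $k$, if there is one, such that the vector lies in $M_k$.
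\end{defn}

The sets $M^y$ and $M_k$ are subspaces, since $J$ can always be enlarged. They are submodules by Lemma~\ref{group}(3). A homomorphism of modules $M\to N$ sends $M^y$ into $N^y$ and $M_k$ into $N_k$. Also, $N_k=N\cap M_k$ for a submodule $N\subset M$, and $(M/M_1)_{k-1}=M_k/M_1$. All of this follows from the definition by induction on $k$.

\begin{lem}\label{finitelevel}
If $y\notin\{y^1,\ldots,y^k\}$, then $M^y\cap(M^{y^1}+\ldots+M^{y^k})\subset M_k$.
\end{lem}

\begin{proof}
1. Let $k=1$ and $\omega\in M^y\cap M^{y^1}$. Then $\omega$ lies in a finite-dimensional $G_{J,y^1}$-invariant space $U$. Intersecting $U$ with $M^y$, we may assume that $U\subset M^y$. So $U$ lies in a finite-dimensional $G_{J',y}$-invariant space $U'$, where $J'\supset J$. By Lemma~\ref{group}(2),
$$G_{J'}\,\omega=G_{J',y}\,G_{J',y^1}\,\omega\subset G_{J',y}\,U\subset U'.$$
The span of this orbit is finite-dimensional and $G_{J'}$-invariant, so $\omega\in M_1$.

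2. Let $k>1$. Denote the intersection in question by $N$, and set $N'=N\cap M^{y^1}$. By item 1, $N'\subset M_1$. The module $N/N'$ embeds into $M/M^{y^1}$, and the inductive hypothesis for the latter module gives $(N/N')_{k-1}=N/N'$. The image of $N$ in $M/M_1$ is a quotient of $N/N'$, so it lies in $(M/M_1)_{k-1}=M_k/M_1$.
\end{proof}

\section{Incidences of points and hyperplanes require large rank}

Until Subsection~\ref{lowersec}, we assume that $F$ is countably infinite, $K$ has characteristic zero, and $d$ is an integer such that
\begin{equation}\label{hyp}
\mr_F(Z)\leq m+2\quad\mbox{implies}\quad\mr_K(Z)\leq d\quad\mbox{for every pattern }Z.
\end{equation}
We also fix a finite nonempty set $Y\subset F^m$. Our goal is to show that almost all elements of $Y$ are slopes of a few spaces of dimension at most $d-1$.

\subsection{Reduction to a homogeneous realization}

Let $\Lambda_0$ be a finite alphabet. A \textit{$k$-parameter string} is a string in the letters of $\Lambda_0$ and variables $z_1,\ldots,z_k$, in which all the variables occur, with first occurrences in this order. If $\zeta$ is a $q$-parameter string and $\eta$ has length $q$, then $\zeta(\eta)$ is obtained by substituting the $i$th symbol of $\eta$ for $z_i$.

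\begin{thr}\cite{GR}\label{grthr}
For any $\Lambda_0$, any $0\leq k\leq q$, and any finite number of colors, there is $N$ with the following property. For every coloring of the $k$-parameter strings of length $N$, there is a $q$-parameter string $\zeta$ of length $N$ such that $\zeta(\eta)$ has the same color for all $k$-parameter strings $\eta$ of length $q$.
\end{thr}

\begin{lem}\label{homog}
There are a field $K'$ elementarily equivalent to $K$ and vectors $a_w\in(K')^{d-1}$, $b_{y,w}\in(K')^d$, for $w\in\W$ and $y\in Y$, with the following properties. We write $c_w$ for the tuple of all coordinates of $a_w$ and of the $b_{y,w}$, $y\in Y$.

(a) The dot product $b_{y,w}\cdot(1,a_{w'})$ vanishes if and only if $\ell_yw=\ell_yw'$.

(b) If $\ell_yw=\ell_yw'$, then $b_{y,w}=b_{y,w'}$.

(c) If $(w_1,\ldots,w_j)$ and $(w'_1,\ldots,w'_j)$ have the same shape, then $(c_{w_1},\ldots,c_{w_j})$ and $(c_{w'_1},\ldots,c_{w'_j})$ satisfy the same polynomial equations over $\Z$.
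\end{lem}

\begin{proof}
1. By the compactness theorem, it suffices to satisfy in $K$ any finite number of the conditions, where (c) is imposed for one polynomial at a time. The words involved agree outside a finite set of positions. We restrict them to this set and view them as elements of $\Lambda_0^q$ for some finite $\Lambda_0\subset\Lambda$. This changes neither the shapes nor the relations $\ell_yw=\ell_yw'$.

2. We first satisfy (a) and (b) on $\Lambda_0^N$, for an arbitrary $N$. For $w\in\Lambda_0^N$, set $p_w=\sum_i t_iw(i)\in F^{m+1}$. Since $F$ is infinite, we can choose $t_1,\ldots,t_N\in F$ so that $\ell_y(p_w)=\ell_y(p_{w'})$ holds only if $\ell_yw=\ell_yw'$.

Consider the matrix whose rows are indexed by $w\in\Lambda_0^N$, whose columns are indexed by the distinct pairs $(y,\kappa)$ with $\kappa=\ell_y(p_{w'})$ for some $w'$, and whose entries are $\ell_y(p_w)-\kappa$. Append a column of ones. The resulting matrix has rank at most $m+2$.

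By~(\ref{hyp}), its pattern is that of a matrix of dot products of vectors in $K^d$. After a change of basis, the appended column records the first coordinates of the row vectors. Scaling the rows, we bring these vectors to the form $(1,a_w)$. We let $b_{y,w}$ be the vector of the column $(y,\ell_y(p_w))$.

3. Each required instance of (c) concerns a polynomial $f$ and a shape $(\gamma_1,\ldots,\gamma_k)$. For $1\leq i\leq j$, let $\rho_i\in\Lambda_0^k$ consist of the $i$th entries of the columns $\gamma_1,\ldots,\gamma_k$. Every tuple of this shape equals $(\eta(\rho_1),\ldots,\eta(\rho_j))$ for a $k$-parameter string $\eta$. We color a $k$-parameter string $\eta$ of length $N$ according to whether $f$ vanishes at $(c_{\eta(\rho_1)},\ldots,c_{\eta(\rho_j)})$.

For large $N$, repeated application of Theorem~\ref{grthr} gives one $q$-parameter string $\zeta$ that works for all these finitely many colorings. The family $(c_{\zeta(w)})$, $w\in\Lambda_0^q$, satisfies the required instances of (c). It also satisfies (a) and (b), because $\ell_y\zeta(w)=\ell_y\zeta(w')$ is equivalent to $\ell_yw=\ell_yw'$.
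\end{proof}

Let $L$ be the subfield of $K'$ generated by all the tuples $c_w$. By (c), the rule $g(c_w)=c_{gw}$ defines an action of $G$ on $L$ by automorphisms.

\subsection{Generic words}

The field $C$ in the next lemma is what model theorists call a canonical base. We give a direct construction.

\begin{lem}\label{generic}
There is a finitely generated subfield $C\subset L$, fixed pointwise by $G$, with the following property. For every $J$ and every finitely generated field $L_0$ with $C\subset L_0\subset L$, there is a word $w$ that agrees with $o$ on $J$ and is such that

(1) every polynomial over $L_0$ that vanishes at $c_w$ vanishes at $c_{w'}$ for all $w'\in\W$;

(2) $\td(c_w/L_0)=\td(c_w/C)$.
\end{lem}

\begin{proof}
1. For $\mathcal{A}\subset\W$, let $I(\mathcal{A})$ be the ideal of polynomials over $L$ that vanish at $c_w$ for all $w\in\mathcal{A}$. Suppose that $\mathcal{A}\subset\mathcal{B}$ and that every tuple from $\mathcal{B}$ has the shape of some tuple from $\mathcal{A}$. We claim that $I(\mathcal{A})=I(\mathcal{B})$.

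Indeed, evaluate the monomials of degree at most $\delta$ at the tuples $c_w$. The rank of the resulting matrix is determined by the vanishing of minors. By Lemma~\ref{homog}(c), this rank is the same for $\mathcal{A}$ and for $\mathcal{B}$. So the two ideals, one of which contains the other, have the same codimension in the space of polynomials of degree at most $\delta$, for every $\delta$.

2. The ideal $I(\W)$ is $G$-invariant. By uniqueness, so is each element of its reduced Gr\"obner basis for a fixed monomial order. We let $C$ be the field generated by the coefficients of this basis.

3. Let $L_J$ be the field generated by the $c_w$ with $w$ equal to $o$ outside $J$. We enlarge $J$ so that $L_0\subset L_J$. Let $\W^+$ be the set of words that differ from $o$ only to the right of $J$. For $w\in\W^+$, let $\pi(w)$ be the shape of the pair $(o,w)$. It is a list of distinct pairs of unequal letters, and every such list occurs, by the choice of $o$.

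Let $w_1,\ldots,w_j$ be fixed words equal to $o$ outside $J$. Then the shape of $(o,w_1,\ldots,w_j,w)$ depends only on $\pi(w)$. By Lemma~\ref{homog}(c), the prime ideal of polynomials over $L_J$ vanishing at $c_w$ depends only on $\pi=\pi(w)$. We denote it by $\mathfrak{p}_\pi$.

4. Let $\mathcal{A}_\pi$ consist of the $w\in\W^+$ with $\pi(w)=\pi$. Let $\mathcal{B}_\pi$ consist of the $w\in\W^+$ such that all the pairs in $\pi(w)$ occur in $\pi$.

Every tuple from $\mathcal{B}_\pi$ has the shape of a tuple from $\mathcal{A}_\pi$. To see this, start with any word in $\mathcal{A}_\pi$. To the right of $J$ and of all positions where this word differs from $o$, reproduce the nonconstant columns of the given tuple, in the same order. Use positions where $o$ has the same letters as at the original positions.

By item 1, $\mathfrak{p}_\pi\subset I(\mathcal{B}_\pi)$. In particular, $\mathfrak{p}_{\pi'}\subset\mathfrak{p}_\pi$ if the list $\pi'$ extends $\pi$.

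5. Choose $w\in\W^+$ with the largest $\td(c_w/L_J)$, and let $\pi=\pi(w)$. If $\pi'$ extends $\pi$, then the prime ideals $\mathfrak{p}_{\pi'}\subset\mathfrak{p}_\pi$ have equal dimensions, so they coincide. The sets $\mathcal{B}_{\pi'}$ for such $\pi'$ cover $\W^+$, and hence $\mathfrak{p}_\pi\subset I(\W^+)$. Every tuple of words has the shape of a tuple from $\W^+$, so $I(\W^+)=I(\W)$ by item 1. This proves (1).

6. By (1), the ideals of $c_w$ over $C$ and over $L_0$ consist of the elements of $I(\W)$ with coefficients in these fields. Both are generated by the Gr\"obner basis from item 2, so they have equal dimensions. This proves (2).
\end{proof}

\subsection{Differentials}

Let $\Omega$ be the $L$-space of K\"ahler differentials of $L$ over $C$. The rule $g(\alpha\,\mathrm{d}\beta)=g(\alpha)\,\mathrm{d}g(\beta)$ makes it a module in the sense of Subsection~\ref{words}. Since the characteristic is zero, the differentials of the entries of any tuple $x$ span a space of dimension $\td(x/C)$.

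We denote by $S$ the span of the differentials of the coordinates of $a_o$, and by $B_y$ the corresponding span for $b_{y,o}$. Thus $\dim S\leq d-1$.

\begin{lem}\label{diff}
For every $y\in Y$, we have $B_y\subset\Omega^y$ and $S\cap B_y\neq0$. Moreover, $S\cap\Omega_1=0$.
\end{lem}

\begin{proof}
1. By Lemma~\ref{homog}(b), the group $G_{\varnothing,y}$ fixes $b_{y,o}$. Hence $B_y\subset\Omega^y$.

2. Suppose that $S\cap B_y=0$, and set $L_0=C(b_{y,o})$. Then $\td(a_o/L_0)=\td(a_o/C)$. Let $w$ be given by Lemma~\ref{generic} for this $L_0$. The group $G$ is transitive on words and fixes $C$, so
$$\td(a_o/L_0)=\td(a_o/C)=\td(a_w/C)\geq\td(a_w/L_0).$$
By Lemma~\ref{generic}(1), the prime ideal of $a_w$ over $L_0$ is contained in that of $a_o$. The inequality shows that these ideals coincide.

The linear polynomial $b_{y,o}\cdot(1,X)$ vanishes at $X=a_o$. So it vanishes at $a_w$, and hence at every $a_{w'}$. This contradicts Lemma~\ref{homog}(a) when $\ell_yw'\neq\ell_yo$.

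3. Suppose that a nonzero $\omega\in S$ lies in a finite-dimensional $G_J$-invariant space $U$. Apply Lemma~\ref{generic} repeatedly, with $L_0=C(c_{w_1},\ldots,c_{w_{i-1}})$, to get words $w_1,w_2,\ldots$ that agree with $o$ on $J$. By part (2) of that lemma, the spaces spanned by the differentials of the tuples $c_{w_i}$ form a direct sum.

Choose $g_i\in G_J$ with $g_io=w_i$. The vector $g_i\omega$ is nonzero and lies in the $i$th summand. We have found infinitely many linearly independent vectors in $U$, a contradiction.
\end{proof}

\subsection{From differentials to functions}

The following lemma turns linear relations among differentials into a functional equation with constant coefficients.

\begin{lem}\label{linear}
Let $Y'\subset Y$, and let vectors $\omega_y\in\Omega^y$, $y\in Y'$, all have the same level $k\geq2$. Then there are an $F$-space $E$, an $L$-space $P$, and an $L$-linear map $\Psi$ from the span of the $\omega_y$ to the space of functions $E^{m+1}\to P$ with the following property. For every $y\in Y'$, the function $\Psi(\omega_y)$ is nonconstant, and its value at $u$ depends only on $\ell_y(u)$.
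\end{lem}

\begin{proof}
1. We work in the module $M=\Omega/\Omega_{k-2}$ and keep the notation $\omega_y$ for the images of our vectors. We have $\omega_y\in M^y$ and $\omega_y\in M_2\setminus M_1$. So, for a suitable $J$, the span $H_y$ of the orbit $G_J\,\omega_y$ is finite-dimensional modulo $M_1$ for every $y\in Y'$. Note that $H_y\subset M^y$.

2. Choose a finite-dimensional subspace of $H_y$ that contains $\omega_y$ and spans $H_y$ modulo $M_1$. After enlarging $J$, we can include it in a finite-dimensional $G_{J,y}$-invariant space. Let $V_y$ be the intersection of the latter space with $H_y$. Then

\smallskip
\noindent$(*)$ $V_y$ contains $\omega_y$ and is $G_{J,y}$-invariant, and $V_y+M_1$ is $G_J$-invariant.
\smallskip

\noindent This remains true under any further enlargement of $J$, so we may use one $J$ for all $y\in Y'$.

3. Set $V=\sum_{y\in Y'}V_y$. Enlarging $J$ once more, we include $V\cap M_1$ in a finite-dimensional $G_J$-invariant space $U\subset M_1$. Let bars denote images in $M/U$, and set $P=M_1/U$. Then $\overline V\cap P=0$, and both $P$ and $\overline V\oplus P$ are $G_J$-invariant.

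So, for $g\in G_J$, the space $g\overline V$ is another complement to $P$ in $\overline V\oplus P$. In other words, it is the graph of an $L$-linear map $\psi_g:\overline V\to P$:
$$g\overline V=\{\tau+\psi_g(\tau)\,:\,\tau\in\overline V\}.$$

4. By~(\ref{coset}) and $(*)$, the space $g\overline{V}_y$ depends only on $\ell_y(go)$. In particular, $g\overline V$ and $\psi_g$ depend only on $go$.

Let $E$ be the space of finitely supported maps $\Q\setminus J\to F$. By Lemma~\ref{group}(1), the difference $u=go-o$ runs over the whole of $E^{m+1}$ as $g$ runs over $G_J$. We define
$$\Psi(\omega)(u)=\psi_g(\overline\omega),\qquad\mbox{where }g\in G_J,\ go=o+u.$$
This is $L$-linear in $\omega$, and $\Psi(\omega)(0)=0$.

5. By $(*)$, we have $g\overline V_y+P=\overline V_y+P$. So there is $p\in P$ with $\overline\omega_y+p\in g\overline V_y$. Since $g\overline V_y\subset g\overline V$, this $p$ is unique and equals $\psi_g(\overline\omega_y)$. Thus $\Psi(\omega_y)(u)$ is determined by $g\overline V_y$, and hence by $\ell_y(u)$.

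6. If $\Psi(\omega_y)$ is constant, then it is zero, and $\overline\omega_y$ lies in $\bigcap_{g\in G_J}g\overline V$. The preimage of this intersection in $M$ is finite-dimensional and $G_J$-invariant. Therefore $\omega_y\in M_1$, contrary to item 1.
\end{proof}

We can now reach the goal set at the beginning of the section.

\begin{thr}\label{cover}
Set $n=d-1$. There are at most $n^2$ subspaces $T_i\subset M_i^{m+1}$, where the $M_i$ are $(F,L)$-spaces and $\dim T_i\leq n$, such that all but at most $n+n^2$ elements of $Y$ are slopes of some $T_i$.
\end{thr}

\begin{proof}
By Lemma~\ref{diff}, we can choose a nonzero $\omega_y\in S\cap\Omega^y$ for every $y\in Y$. Since $\dim S\leq n$, all but at most $n$ of these vectors are linear combinations of the others. Every such $\omega_y$ has a finite level by Lemma~\ref{finitelevel}. This level is at least $2$ because $S\cap\Omega_1=0$.

Vectors of distinct levels are linearly independent, so at most $n$ levels occur. For each of them, we apply Lemma~\ref{linear} and then Lemma~\ref{wilson}. Each level contributes at most $n$ spaces and at most $n$ further exceptions.
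\end{proof}

\subsection{The lower bound}\label{lowersec}

\begin{thr}\label{lower}
Let $F$ be any infinite field, and let $K$ have characteristic zero. If~(\ref{hyp}) holds for an integer $d$, then $d\geq m\,\eps(F,K)+2$.
\end{thr}

\begin{proof}
1. Otherwise $n=d-1\leq me$ for some positive integer $e\leq\eps(F,K)$. The inequality $e\leq\eps(F,K)$ is witnessed by a finitely generated subring of $F$, and~(\ref{hyp}) passes to subfields of $F$. So we may assume that $F$ is countably infinite. Then Theorem~\ref{cover} applies to every finite nonempty $Y\subset F^m$. The field $L$ depends on $Y$, but it is always a subfield of a field elementarily equivalent to $K$.

2. If $F$ has positive characteristic, then every $(F,L)$-space is zero, and there are no slopes. Any $Y$ with more than $n+n^2$ elements contradicts Theorem~\ref{cover}.

3. Let $F$ have characteristic zero, and take $\theta_1,\ldots,\theta_h$ from Lemma~\ref{pencil}. Let $Y$ consist of the $N^{mh}$ distinct tuples $y(c)$ with $c\in\{1,\ldots,N\}^{m\times h}$. A nonzero polynomial of degree at most $me$ has at most $meN^{mh-1}$ zeros on this grid. So Lemma~\ref{pencil} and Theorem~\ref{cover} give
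$$N^{mh}\leq n+n^2+n^2\cdot me\,N^{mh-1},$$
which fails for large $N$.
\end{proof}

\section{The main result}

It remains to combine the two bounds and to take signs into account.

\begin{proof}[Proof of Theorem~\ref{main}]
The supremum is at most $(r-2)\eps(F,K)+2$ by Theorem~\ref{upper}. If it is a finite number $d$, then~(\ref{hyp}) holds with $m=r-2$, and Theorem~\ref{lower} gives $d\geq(r-2)\eps(F,K)+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{signs}]
1. Let $F\subset\R$ be a number field of degree $e$. By Theorem~\ref{main} and Example~\ref{exdeg}, there is a matrix of rank at most $r$ over $F$ whose pattern has rational minimum rank $(r-2)e+2$. The rational minimum rank of its sign pattern cannot be smaller.

2. For the opposite bound, we follow the proof of Theorem~\ref{upper} with $K=\Q$ and $K_1=F$. The scalings in item 2 of that proof only reverse the signs of whole rows and columns, which does not affect minimum ranks.

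Define $\varphi:F\to\Q$ by sending each element of a $\Q$-basis of $F$ to a rational approximation of it. If the approximations are close enough, then $\varphi(a_{ij})$ has the same sign as $a_{ij}$ for all $i,j$. This proves (1).

3. To prove (2), take $F=\Q(2^{1/s})$. By item 1, there is a real matrix $AB$, where $A$ has $r$ columns, whose pattern has rational minimum rank at least $s$. Consider the matrix
$$\begin{pmatrix}I_r\\A\end{pmatrix}\begin{pmatrix}I_r&B\end{pmatrix}=\begin{pmatrix}I_r&B\\A&AB\end{pmatrix}.$$
For $i\geq r$, let $Z_i$ be the sign pattern of its first $i$ rows. The block $I_r$ shows that $\mr_\R(Z_i)=r$ for all $i$, and that $\mr_\Q(Z_r)=r$.

The number $\mr_\Q(Z_i)$ grows by at most one when a row is added, and its last value is at least $s$. Hence $\mr_\Q(Z_i)=s$ for some $i$. The same argument works for zero-nonzero patterns.
\end{proof}

We conclude with the symmetric version of the problem. The minimum rank of a simple graph over $K$ is the least rank of a symmetric matrix over $K$ whose nonzero off-diagonal entries correspond exactly to the edges~\cite{FH}. Its dependence on the field was shown in~\cite{BFHRS, KB}.

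\begin{cor}
There are graphs with real minimum rank three and arbitrarily large rational minimum rank.
\end{cor}

\begin{proof}
By Theorem~\ref{signs}, for any $s\geq3$ there are vectors $x_i,x'_j\in\R^3$ such that the pattern $Z$ of $(x_i\cdot x'_j)$ has $\mr_\R(Z)=3$ and $\mr_\Q(Z)=s$. Take these vectors as vertices, and join two of them if they are not orthogonal. Their Gram matrix has rank three. Every symmetric matrix with this graph has an off-diagonal block with pattern $Z$. So the real minimum rank of the graph is three, and its rational minimum rank is at least $s$.
\end{proof}

\end{document}
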